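# A short proof that modules over a regular weak multiplier bimonoid form a monoidal category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Gómez-Torrecillas and Lack proved that, under suitable hypotheses, the base object $L$ of a regular weak multiplier bimonoid in a braided monoidal category is a coseparable comonoid, and that the modules form a monoidal category with a strict monoidal functor to $L$-bicomodules. We give a short proof from the axioms. It shows that their non-degeneracy hypothesis on the action of $L$ is unnecessary for the first assertion, and that over a field this hypothesis always holds.

## 1. Introduction

**Known results.** Modules over a weak bialgebra form a monoidal category over its separable Frobenius base algebra; see [4], and [7] for the braided case. Böhm, Gómez-Torrecillas and López-Centella [2] extended this to regular weak multiplier bialgebras over a field whose comultiplication is full.

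The general theorem, with neither a unit nor a symmetry, is due to Böhm, Gómez-Torrecillas and Lack [1, Theorems 3.4, 4.6 and 4.12]. Theirs is the only proof I know in that generality. It assumes that $L$ acts non-degenerately on the bimonoid $A$, and checks equations with values in $L$ by letting $L$ act on $A$. This requires an appendix of more than twenty groups of string-diagram identities, used together with their duals.

**What is new.** The proof below uses no lemma of [1] and needs no such appendix. The base object is the coequalizer $p\colon A\to L$ of $\lambda=(j\otimes1)e$ and $\rho=(1\otimes j)e$, where $j$ is the counit and $e$ is the canonical idempotent on $A\otimes A$. We construct the two coactions on $A$ *before* the comultiplication of $L$, and show that they satisfy

$$\tau\lambda=(p\otimes1)e,\qquad \tau'\rho=(1\otimes p)e .$$

The comultiplication, and all the comonoid, coseparability and bicomodule laws, then follow from a short calculation with no braiding in it. For the monoidal structure, we treat the idempotent and the comultiplication of $A$ as operators on products of modules. Each coherence constraint then takes a few lines.

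The argument also gives two new statements.

* $L$ is coseparable without any non-degeneracy assumption on its action.
* Over a field that assumption is automatic, so fullness is not needed (Section 7).

The structures obtained are those of [1], and Step 1 of Section 6 follows the idea of [1, Proposition 4.10]. Versions of (4.2), (4.4) and (4.7) occur in [1, 2]. The operator notation adapts Van Daele's multiplier notation [8] and the familiar extension of an action to multipliers [6].

## 2. Definitions and statement

### Conventions

As in [1], $\mathsf C$ is a braided monoidal category, written as if strict, with unit $I$ and braiding $c$. It has coequalizers, the tensor product preserves them, and regular epimorphisms are closed under composition. In particular idempotents split. Recall that if $gf$ is a regular epimorphism and $f$ is epi, then $g$ is a regular epimorphism.

Juxtaposition means tensor product for objects and composition for morphisms. For $f\colon A^2\to A^2$ put

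$$f_{12}=f\otimes1,\qquad f_{23}=1\otimes f,\qquad f_{13}=c_{23}f_{12}c_{23}^{-1}=c_{12}^{-1}f_{23}c_{12}.$$

Fix a class $\mathcal Y$ of objects. A morphism $v\colon ZV\to W$ is *left non-degenerate* if each $f\colon X\to VY$ with $Y\in\mathcal Y$ is determined by $(v\otimes1)(1\otimes f)$. A morphism $v\colon VZ\to W$ is *right non-degenerate* if $vc$ is left non-degenerate. Equivalently, each $f\colon X\to YV$ is determined by $(1\otimes v)(f\otimes1)$.

We call these composites *tests* of $f$. By naturality of $c$, any tensor factor of the codomain may be tested, provided the product of the other factors lies in $\mathcal Y$. For example, $(v\otimes1)(1\otimes c_{Y,Z})(f\otimes1)$ is a right test of $f\colon X\to VY$.

> **Descent.** Let $q\colon X\to Q$ be a regular epimorphism. If a left test of $f$ factors through $1\otimes q$, or a right test through $q\otimes1$, then $f$ factors through $q$.

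Indeed, if $qg=qg'$, then $fg$ and $fg'$ have the same test.

### The axioms

A regular weak multiplier bimonoid [1, Definition 2.10] is an object $A$ with morphisms $t_1,t_2,t_3,t_4,e_1,e_2\colon A^2\to A^2$ and $j\colon A\to I$, and with an associative multiplication $m$ that is non-degenerate on both sides. The multiplication of $A^2$ is $m^{(2)}=(m\otimes m)(1\otimes c\otimes1)$. Put

$$t=t_1,\quad t'=t_4c,\quad \bar t=t_2,\quad e=e_1,\quad \bar e=e_2,$$

$$d=(m\otimes1)t_{13},\quad \bar d=(1\otimes m)c_{12}\bar t_{23}c_{12}^{-1},\quad \lambda=(j\otimes1)e,\quad \rho=(1\otimes j)e .$$

We use only the following conditions. Each is part of the definition in [1], at most composed with a braid.

| | Conditions | Source in [1] |
|---|---|---|
| (A1) | $(j\otimes1)t=m=(1\otimes j)t'$ | (2.14), (2.17) |
| (A2) | $(m\otimes1)t_{23}=(1\otimes m)\bar t_{12}$, $\quad d=(1\otimes m)t'_{12}$, $\quad m^{(2)}(1\otimes e)=m^{(2)}(\bar e\otimes1)$ | (2.4), (2.6), (2.18) |
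| (A3) | $t_{12}t_{13}t_{23}=t_{23}t_{12}$, $\quad t'_{12}c_{23}t_{12}=t_{23}t'_{12}c_{23}$ | Axiom I, (2.11) |
| (A4) | $ee=e$, $\quad et=t$, $\quad de_{23}=d$ | Axioms II–IV |
| (A5) | $e_{12}t_{23}=t_{23}e_{12}$, $\quad e_{23}t_{12}=t_{12}e_{13}$ | Axioms V, VI |
| (A6) | $m(1\otimes\rho)=(1\otimes j)d$, $\quad m(1\otimes\lambda)=(j\otimes1)d$ | Axioms VII, VIII |

Over a field, $t$, $t'$ and $\bar t$ send $a\otimes b$ to $\Delta(a)(1\otimes b)$, $\Delta(a)(b\otimes1)$ and $(a\otimes1)\Delta(b)$. The maps $e$ and $\bar e$ are left and right multiplication by the idempotent that replaces $\Delta(1)$.

The *base object* is the coequalizer $p\colon A\to L$ of $\lambda$ and $\rho$. A *module* is an object $V\in\mathcal Y$ with an associative action $v\colon AV\to V$ that is a left non-degenerate regular epimorphism.

### The theorem

**Theorem.** *Let $A$ be a regular weak multiplier bimonoid. Suppose that $m$ is a regular epimorphism and is non-degenerate with respect to a class $\mathcal Y$ containing $I,A,A^2,L$.*

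**(a)** *There are unique morphisms $l\colon LA\to A$, $\mu\colon L^2\to L$, $\delta\colon L\to L^2$ and $\varepsilon\colon L\to I$ with*

$$l(p\otimes1)=\lambda,\qquad \mu(p\otimes p)=p\lambda,\qquad \delta pm=(p\otimes p)t,\qquad \varepsilon p=j .$$

*The multiplication $\mu$ and the action $l$ are associative. The triple $(L,\delta,\varepsilon)$ is a comonoid, and it is coseparable:*

$$\mu\delta=1,\qquad (\mu\otimes1)(1\otimes\delta)=\delta\mu=(1\otimes\mu)(\delta\otimes1).\tag{2.1}$$

*Moreover $A$ is an $L$-bicomodule, with coactions determined by $\tau m=(p\otimes1)t$ and $\tau'm=(1\otimes p)t'$.*

**(b)** *Suppose also that $\mathcal Y$ is closed under tensor products and retracts, and that $l$ is right non-degenerate. Then $L$ is a module in such a way that $p$ is a module map. Every module $V$ is an $L$-bicomodule, with coactions determined by*

$$\tau_Vv=(1\otimes v)(\tau\otimes1),\qquad \tau'_Vv=(v\otimes1)(1\otimes c)(\tau'\otimes1).\tag{2.2}$$

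*This defines a functor $U$ from modules to bicomodules which is the identity on morphisms.*

**(c)** *Split the idempotents as $e=\iota_A\sigma_A$ and $\bar e=\bar\iota\bar\sigma$. Suppose further that $\sigma_Ad$ and $\bar\sigma\bar d$ are regular epimorphisms. Then the modules form a monoidal category with unit $L$, and $U$ is strict monoidal.*

In [1], the morphisms $l$, $\sigma_Ad$, $\bar\sigma\bar d$ are called $n_1$, $\hat d_1$, $\hat d_2$. The hypotheses of (b) and (c), including the convention on retracts, are those of [1, Section 4].

Part (c) refers to the usual cotensor product of bicomodules, which we recall. For bicomodules $V,W$ put

$$s=(1\otimes\varepsilon\mu\otimes1)(\tau'_V\otimes\tau_W)\colon VW\to VW .$$

By (2.1), both $(\tau'_V\otimes1)s$ and $(1\otimes\tau_W)s$ equal $(1\otimes\mu\otimes1)(\tau'_V\otimes\tau_W)$. Also $sf=f$ whenever $f$ equalizes $\tau'_V\otimes1$ and $1\otimes\tau_W$. So $s$ is idempotent, and its splitting

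$$VW\xrightarrow{\ \sigma\ }V\circ W\xrightarrow{\ \iota\ }VW$$

is an absolute equalizer of this pair. This is the cotensor product, with coactions restricted from $\tau_V\otimes1$ and $1\otimes\tau'_W$. The associator is the isomorphism commuting with the inclusions into $VWZ$. The unit constraints are $(\varepsilon\otimes1)\iota$ and $(1\otimes\varepsilon)\iota$.

## 3. The operators $E$ and $\Delta$

In Sections 3 and 4 we assume only the hypotheses of (a). Note that $A$ is a module.

An *operator* on $V$ is a morphism $F\colon XV\to V$. We write it $F(x)$, with a variable $x$ of type $X$, omitted if $X=I$. The product $F(x)G(y)$ means $F(1\otimes G)$, and substituting a morphism into a variable means precomposition. Variables occur once each, in the same order on both sides of an equation. Thus every formula below is an equation between morphisms of $\mathsf C$.

Subscripts on operators are leg numbers. Placing $F$ on the factor $V$ of $YVY'$ gives $(1\otimes F\otimes1)(c_{X,Y}\otimes1\otimes1)$, and this operation preserves products. If the $i$th factor is a module, $a_i$ denotes its action. Write $(a\otimes b)_{ik}=a_ib_k$. Associativity and naturality of $c$ give

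$$a_ib_i=(ab)_i,\qquad a_kb_i=c(a,b)_{ik}\quad(i<k).\tag{3.1}$$

A morphism without variables commutes with operators on other legs.

On a product of $n$ modules, an expression with values in $A^n$ stands for an operator, via $a\otimes b\otimes\cdots\mapsto a_1b_2\cdots$. For $n=2$, (3.1) shows that this is an action of $(A^2,m^{(2)})$, and that

$$b_1z=(m\otimes1)(b,z),\quad b_2z=(1\otimes m)c_{12}(b,z),\quad zb_1=(m\otimes1)c_{23}(z,b),\quad zb_2=(1\otimes m)(z,b).$$

We have three cancellation rules.

* A variable $b_i$ or $z$ may be cancelled at the right end of an equation, since actions are regular epimorphisms.
* On a product of two modules it may also be cancelled at the left end, by non-degeneracy.
* For $n\le3$, a morphism into $A^n$ is determined by its operator on $A^n$, by right non-degeneracy of $m$ on each leg.

**Lemma 1.** *Let $M$ carry an associative $A^2$-action which is a regular epimorphism and is left non-degenerate with respect to $I$; for example, a product of two modules. There are unique operators $E$ and $\Delta(a)$ on $M$ with*

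$$Ez=e(z),\qquad zE=\bar e(z),\qquad \Delta(a)z=d(a,z),\qquad z\Delta(a)=\bar d(z,a).$$

*They commute with $A^2$-linear maps between such objects. On $A^2$ they are $e$ and $d$.*

*Proof.* We first show that $w\,d(a,z)=\bar d(w,a)\,z$ in $A^2$. As $c$ is invertible, we may take $w=c(x,y)=x_2y_1$ and $z=c(b,b')=b_2b'_1$. The first equation of (A2) then gives

$$w\,d(a,z)=x_2\,y_1\,t(a,b)\,b'_1=x_2\,\bar t(y,a)\,b_2\,b'_1=\bar d(w,a)\,z .$$

On $M$, this says that a test of the operator $d(a,z)$ factors through the action of $z$. By descent, $d(a,z)=\Delta(a)z$ for some $\Delta$. Cancelling $z$ gives $w\Delta(a)=\bar d(w,a)$. Either equation determines $\Delta$, and on $A^2$ the second is satisfied by $d$.

If $g$ is $A^2$-linear, then $g\Delta(a)z=d(a,z)g=\Delta(a)gz$, so $g$ commutes with $\Delta$. The argument for $E$ is the same, starting from the last equation of (A2). ∎

On a product of three modules, define the operators "$\Delta\otimes\mathrm{id}$" and "$\mathrm{id}\otimes\Delta$" by

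$$\Phi(a\otimes b)=\Delta_{12}(a)\,b_3,\qquad \Psi(a\otimes b)=a_1\,\Delta_{23}(b).$$

**Lemma 2.** *On products of modules,*

$$\Delta(a)b_1=t'(a,b),\qquad \Delta(a)b_2=t(a,b),\tag{3.2}$$

$$EE=E,\qquad E\Delta(a)=\Delta(a)=\Delta(a)E,\qquad \Delta(a)\Delta(b)=\Delta(ab),\tag{3.3}$$

$$\Phi(z)b_1=t'_{12}c_{23}(z,b),\qquad \Phi(z)b_2=t_{12}c_{23}(z,b),\qquad \Psi(z)b_3=t_{23}(z,b),\tag{3.4}$$

$$\Phi(e(z))=E_{23}\Phi(z),\qquad \Psi(e(z))=E_{12}\Psi(z).\tag{3.5}$$

*Proof.* The two expressions for $d$ say that $\Delta(a)b_1y_2=t'(a,b)y_2$ and $\Delta(a)b_2y_1=t(a,b)y_1$. Cancelling $y$ gives (3.2). Then (3.4) follows from (3.1) and (3.2).

By (A4), we have $EEz=Ez$, $E\Delta(a)b_2=\Delta(a)b_2$ and $\Delta(a)Ez=\Delta(a)z$. Applying $j\otimes1\otimes1$ to the first equation of (A3) gives $dt_{23}=t(m\otimes1)$, that is, $\Delta(a)\Delta(b)y_2=\Delta(ab)y_2$. Cancellation gives (3.3).

Finally, multiply the equations of (3.5) on the right by $b_2$ and $b_3$ respectively. By (3.4), the resulting equations follow from (A5). ∎

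Taking all modules equal to $A$ gives the following equations between morphisms:

$$et'=t',\qquad ed=d,\qquad \bar e\bar d=\bar d,\qquad \bar e\bar e=\bar e,\tag{3.6}$$

$$e(1\otimes m)=(1\otimes m)e_{12},\qquad e(m\otimes1)=(m\otimes1)e_{13},\tag{3.7}$$

$$e_{23}t'_{12}=t'_{12}e_{13}.\tag{3.8}$$

Here (3.6) comes from (3.2) and (3.3). The equations (3.7) compute $Ezb_2$ and $Ezb_1$ in two ways. Equation (3.8) is the first equation of (3.5) multiplied by $b_1$.

## 4. The base object: proof of (a)

Uniqueness is clear, since $p$ and $m$ are regular epimorphisms.

### Step 1. Two commuting actions of $L$ on $A$

As $j\lambda=j\rho$, we have $j=\varepsilon p$ for some $\varepsilon$. As $ed=d$, (A6) reads $m(1\otimes\lambda)=\lambda d$ and $m(1\otimes\rho)=\rho d$. Hence $pm=\alpha(1\otimes p)$ for some $\alpha\colon AL\to L$. Put $\pi=\varepsilon\alpha$, so that $\pi(1\otimes p)=jm$.

Also put $\kappa=(1\otimes j)t$ and $\kappa'=(j\otimes1)t'$. Inserting the two expressions for $d$ into (A6) gives

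$$m(1\otimes\lambda c)=(\pi\otimes1)(1\otimes c)(t\otimes p),\qquad m(1\otimes\rho)=(1\otimes\pi)(t'\otimes p),\tag{4.1}$$

$$m(1\otimes\lambda)=m(\kappa'\otimes1),\qquad m(1\otimes\rho c)=m(\kappa\otimes1).\tag{4.2}$$

By (4.1) and descent, $\lambda=l(p\otimes1)$ and $\rho=r(1\otimes p)$ for some $l\colon LA\to A$ and $r\colon AL\to A$. Since $pl(p\otimes1)=pr(1\otimes p)$, the morphism $pl$ coequalizes $1\otimes\lambda$ and $1\otimes\rho$. So there is $\mu$ with

$$\mu(1\otimes p)=pl,\qquad \mu(p\otimes1)=pr.\tag{4.3}$$

Next consider the two morphisms

$$\rho(\lambda\otimes1)c_{A,A^2}=\rho c(1\otimes\lambda),\qquad \lambda(1\otimes\rho)c_{A,A^2}=\lambda(1\otimes\rho c)c_{12}.$$

By (4.2), their left tests are $m(\kappa'(\kappa\otimes1)\otimes1)$ and $m(\kappa(\kappa'\otimes1)c_{23}\otimes1)$. These agree, as one sees by applying $j\otimes1\otimes j$ to the second equation of (A3). Thus

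$$\omega:=\rho(\lambda\otimes1)=\lambda(1\otimes\rho),\qquad \theta:=r(l\otimes1)=l(1\otimes r),\tag{4.4}$$

where $\omega=\theta(p\otimes1\otimes p)$. Applying $p$ to the second equation and using (4.3) shows that $\mu$ is associative.

### Step 2. The coactions

Note that $\lambda t=m=\rho t'$, by (A1), (A4) and (3.6).

Apply $p\otimes j\otimes1$ and $j\otimes p\otimes1$ to $e_{12}t_{23}=t_{23}e_{12}$. The two left sides agree because $p\rho=p\lambda$. Hence

$$(1\otimes m)\big((p\otimes1)e\otimes1\big)=(p\otimes1)t(\lambda\otimes1).\tag{4.5}$$

Precomposing with $t\otimes1$ gives

$$(1\otimes m)\big((p\otimes1)t\otimes1\big)=(p\otimes1)t(m\otimes1).$$

By descent, $(p\otimes1)t=\tau m$ for some $\tau\colon A\to LA$, and then $(1\otimes m)(\tau\otimes1)=(p\otimes1)t$. So (4.5) says that $(p\otimes1)e$ and $\tau\lambda$ have the same test.

Likewise, applying $1\otimes j\otimes p$ and $1\otimes p\otimes j$ to (3.8), precomposed with $c_{23}$, gives

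$$(m\otimes1)(1\otimes c)\big((1\otimes p)e\otimes1\big)=(1\otimes p)t'(\rho\otimes1).$$

The same argument with $t'$ in place of $t$ produces $\tau'\colon A\to AL$. Altogether,

$$\tau m=(p\otimes1)t,\quad \tau\lambda=(p\otimes1)e,\qquad \tau'm=(1\otimes p)t',\quad \tau'\rho=(1\otimes p)e.\tag{4.6}$$

Now apply $1\otimes j\otimes1$ to $e_{12}t_{23}=t_{23}e_{12}$ and to (3.8). By (3.7), the results are $(\rho\otimes1)t_{23}=e(1\otimes m)$ and $(1\otimes\lambda)t'_{12}=e(m\otimes1)$. Using (4.6) and cancelling $m$, we get

$$e=(r\otimes1)(1\otimes\tau)=(1\otimes l)(\tau'\otimes1).\tag{4.7}$$

Precomposition with $m$ also verifies

$$l\tau=r\tau'=1,\qquad(\varepsilon\otimes1)\tau=(1\otimes\varepsilon)\tau'=1.\tag{4.8}$$

In particular $l,r,\theta$ are split epimorphisms, and $\omega$ is epi.

### Step 3. The comultiplication

The braiding plays no part in this step. By (4.7) and (4.4),

$$e_{12}e_{23}=(1\otimes\theta\otimes1)(\tau'\otimes1\otimes\tau)=e_{23}e_{12}.$$

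The defining relation of $L$ is $(p\otimes j)e=(j\otimes p)e$. Using it twice, together with (4.6), we find

$$(1\otimes p)\tau\omega=(p\otimes p\otimes j)e_{12}e_{23}=(p\otimes j\otimes p)e_{12}e_{23}=(j\otimes p\otimes p)e_{23}e_{12}=(p\otimes1)\tau'\omega .$$

So $(1\otimes p)\tau=(p\otimes1)\tau'$. By (4.6), the composites of this morphism with $\lambda$ and with $\rho$ both equal $(p\otimes p)e$. Hence there is $\delta$ with

$$\delta p=(1\otimes p)\tau=(p\otimes1)\tau'.\tag{4.9}$$

In particular $\delta pm=(p\otimes p)t$. By (4.8), $\varepsilon$ is a counit for $\delta$. Also $\mu\delta p=pl\tau=p$, so $\mu\delta=1$.

Insert both expressions (4.7) into $\tau\lambda=(p\otimes1)e$ and $\tau'\rho=(1\otimes p)e$. Using (4.3) and (4.9), and cancelling $p$, we obtain

$$\tau l=(\mu\otimes1)(1\otimes\tau)=(1\otimes l)(\delta\otimes1),\qquad \tau'r=(r\otimes1)(1\otimes\delta)=(1\otimes\mu)(\tau'\otimes1).\tag{4.10}$$

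Applying $1\otimes p$ to the first chain gives the rest of (2.1). From (4.10) and (2.1) we now read off

$$\begin{aligned}
(\delta\otimes1)\tau\,l&=(1\otimes\mu\otimes1)(\delta\otimes\tau)=(1\otimes\tau)\tau\,l,\\
(1\otimes\delta)\tau'r&=(1\otimes\mu\otimes1)(\tau'\otimes\delta)=(\tau'\otimes1)\tau'r,\\
(1\otimes\tau')\tau\,\theta&=(1\otimes\theta\otimes1)(\delta\otimes1\otimes\delta)=(\tau\otimes1)\tau'\theta .
\end{aligned}$$

Cancelling $l,r,\theta$ gives the bicomodule laws for $A$. Applying $1\otimes1\otimes p$ to the first law shows that $\delta$ is coassociative.

Finally, $\tau l(\mu\otimes1)=\tau l(1\otimes l)$ by (4.10) and associativity of $\mu$. Since $\tau$ is monic, $l$ is associative. This proves (a). ∎

## 5. Modules are bicomodules: proof of (b)

**Lemma 3.** *Under the hypotheses of (b), $\pi$ and $r$ are left non-degenerate.*

*Proof.* Let $f\colon X\to LY$ with $Y\in\mathcal Y$, and put $f^\pi=(\pi\otimes1)(1\otimes f)$ and $f^r=(r\otimes1)(1\otimes f)$.

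Test $f$ on the left with $lc$, test the result on the left with $m$, and compose with $c_{A,Y}$. By (4.1), the outcome is $(f^\pi\otimes1)(1\otimes c_{A,X})(t\otimes1)$. So $f^\pi$ determines $f$.

By (4.2) and descent, $\kappa=\tilde\kappa(1\otimes p)$, where $m(\tilde\kappa\otimes1)=m(1\otimes rc)$ and $j\tilde\kappa=\pi$. The morphism $g=(\tilde\kappa\otimes1)(1\otimes f)$ therefore has the right test

$$(m\otimes1)(1\otimes c_{Y,A})(g\otimes1)=(m\otimes1)(1\otimes f^rc_{X,A}).$$

So $f^r$ determines $g$, hence $f^\pi=(j\otimes1)g$, hence $f$. ∎

Since $\alpha(1\otimes p)=pm$, the action $\alpha$ is associative and is a regular epimorphism. It is non-degenerate because $\pi=\varepsilon\alpha$ is. Thus $L$ is a module and $p$ is a module map.

Let $V$ be a module, and let $A^2$ act on $A^2V$ by $m^{(2)}\otimes1$. Lemma 1 applies to this action, with $E=e\otimes1$ and $\Delta=d\otimes1$. The regular epimorphisms

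$$q=1\otimes v\colon A^2V\to AV,\qquad q'=(v\otimes1)(1\otimes c)\colon A^2V\to VA$$

commute with $a_1$ and $a_2$, by associativity of $v$ and naturality of $c$. Hence they commute with $E$ and $\Delta$.

Let $f$ and $f'$ be the right sides of (2.2). By (4.7),

$$(r\otimes1)(1\otimes f)=q(e\otimes1)=Eq,\qquad (1\otimes l)(f'\otimes1)(1\otimes c)=q'(e\otimes1)=Eq'.$$

By descent, $\tau_V$ and $\tau'_V$ exist, and they satisfy

$$(r\otimes1)(1\otimes\tau_V)=E\ \text{ on }AV,\qquad (1\otimes l)(\tau'_V\otimes1)=E\ \text{ on }VA.\tag{5.1}$$

The object $AV$ is a bicomodule via $\tau\otimes1$ and $(1\otimes c)(\tau'\otimes1)$. By (2.2), the epimorphism $v$ respects the coactions. So $V$ inherits the bicomodule laws, and module maps are bicomodule maps. This proves (b). ∎

We record two consequences.

**The unit.** For $V=A$, comparing (5.1) with (4.7) gives $\tau_A=\tau$ and $\tau'_A=\tau'$. Since $p$ is an epic module map, (4.9) then shows that both coactions of $UL$ equal $\delta$.

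**The idempotent.** For all modules $V,W$,

$$s=E\quad\text{on }VW.\tag{5.2}$$

Indeed, applying $\varepsilon\otimes1$ to (4.10) gives $l=(\varepsilon\mu\otimes1)(1\otimes\tau)$. So $s=e$ on $A^2$, by (4.7). Let $\beta\colon A^2VW\to VW$ be the action. Then (2.2) and naturality of $c$ give $s\beta=\beta(s\otimes1)=\beta(e\otimes1)=E\beta$, and $\beta$ is epi.

## 6. The monoidal structure: proof of (c)

By (5.2), the splitting that defines $V\circ W$ satisfies $\iota\sigma=E$. Let $a$ act on $V\circ W$ by $\sigma\Delta(a)\iota$. By (3.3) this action is associative, and $\iota$ and $\sigma$ intertwine it with $\Delta(a)$. A tensor product of module maps is $A^2$-linear and so commutes with $\Delta$. Hence the construction is functorial.

### Step 1. $V\circ W$ is a module

It lies in $\mathcal Y$, being a retract of $VW$.

Put $\gamma=\sigma\beta(\iota_A\otimes1)$. Then $\gamma(\sigma_A\otimes1)=\sigma E\beta=\sigma\beta$, so $\gamma$ is a regular epimorphism. The action on $V\circ W$, precomposed with the epimorphism $1\otimes\sigma\beta$, equals

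$$\sigma\beta(d\otimes1)=\gamma(\sigma_Ad\otimes1).$$

This is a regular epimorphism, and hence so is the action.

For non-degeneracy, let $f\colon X\to(V\circ W)Y$ with $Y\in\mathcal Y$, and put $g=(\iota\otimes1)f$. For an operator $F$ on $VW$, write $F(x)g$ for $(F\otimes1)(1\otimes g)$. The composite of $1\otimes f$ with the action determines $\Delta(a)g$, hence $z\Delta(a)g=\bar d(z,a)g$. Now $\bar d=\bar\iota(\bar\sigma\bar d)$ with $\bar\sigma\bar d$ a regular epimorphism, and $\bar e=\bar\iota\bar\sigma$. So this in turn determines

$$\bar e(z)g=zEg=zg .$$

By non-degeneracy of $V$ and $W$, that determines $g$, and hence $f$.

### Step 2. $U(V\circ W)=UV\circ UW$

Consider $1\otimes\iota\colon A(V\circ W)\to AVW$. It satisfies $(1\otimes\iota)z=\Psi(z)(1\otimes\iota)$. By (3.5),

$$(1\otimes\iota)Ez=\Psi(e(z))(1\otimes\iota)=E_{12}(1\otimes\iota)z,$$

so $(1\otimes\iota)E=E_{12}(1\otimes\iota)$. By (5.1), this says that $(1\otimes\iota)\tau_{V\circ W}$ and $(\tau_V\otimes1)\iota$ have the same test with $r$. They are therefore equal.

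In the same way, $\Phi$ gives $(\iota\otimes1)E=E_{23}(\iota\otimes1)$ on $(V\circ W)A$. Testing with $l$ gives $(\iota\otimes1)\tau'_{V\circ W}=(1\otimes\tau'_W)\iota$.

### Step 3. The associator is a module map

The actions on $(V\circ W)\circ Z$ and $V\circ(W\circ Z)$ are the restrictions of the following operators on $VWZ$:

$$D(a)=(\iota\otimes1)\Delta(a)(\sigma\otimes1),\qquad D'(a)=(1\otimes\iota)\Delta(a)(1\otimes\sigma).$$

Here $\Delta(a)$ acts on $(V\circ W)Z$ and on $V(W\circ Z)$ respectively. It suffices to show that $D=D'$.

By (3.3), $(\iota\otimes1)z(\sigma\otimes1)=\Phi(z)$ and $(1\otimes\iota)z(1\otimes\sigma)=\Psi(z)$. Hence (3.2) and (3.4) give

$$\begin{aligned}
D(a)\,y_3x_1&=\Phi(t(a,y))\,x_1=t'_{12}c_{23}t_{12}(a,y,x),\\
D'(a)\,x_1y_3&=\Psi(t'(a,x))\,y_3=t_{23}t'_{12}(a,x,y).
\end{aligned}$$

By (3.1), the second line gives $D'(a)y_3x_1=t_{23}t'_{12}c_{23}(a,y,x)$. This equals the first line by (A3). Cancelling $x$ and $y$ gives $D=D'$.

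### Step 4. The unit constraints are module maps

It suffices to prove

$$(\varepsilon\otimes1)\Delta(a)=a\,(\varepsilon\otimes1)E\ \text{ on }LV,\qquad (1\otimes\varepsilon)\Delta(a)=a\,(1\otimes\varepsilon)E\ \text{ on }VL .$$

Precompose with the $A^2$-linear regular epimorphisms $(p\otimes1)q$ and $(1\otimes p)q'$ respectively. The equations become

$$v\big((j\otimes1)d\otimes1\big)=v\big(m(1\otimes\lambda)\otimes1\big),\qquad v\big((1\otimes j)d\otimes1\big)=v\big(m(1\otimes\rho)\otimes1\big),$$

and these hold by (A6).

Thus the product, unit and constraints of the category of bicomodules all lift along $U$. Since $U$ is faithful, the lifted constraints are natural and satisfy the pentagon and triangle equations. This proves (c). ∎

## 7. Over a field, fullness is unnecessary

**Corollary.** *Let $A$ be a regular weak multiplier bimonoid in vector spaces over a field, with surjective multiplication. Then the hypotheses of (a) and (b) hold, with $\mathcal Y$ the class of all vector spaces.*

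*Proof.* Choosing a basis of $Y$ shows that non-degeneracy with respect to the field implies non-degeneracy with respect to any $Y$. So we need only show that

$$N=\{k\in L: l(k\otimes A)=0\}$$

is zero.

Let $k=p(b)\in N$. By (4.2), $\kappa'(a\otimes b)=0$ for all $a$, so $\pi(a\otimes k)=j\kappa'(a\otimes b)=0$. By (4.1), $r(A\otimes k)=0$. Hence $\mu(L\otimes N)=0$ by (4.3).

On the other hand, $\tau l=(1\otimes l)(\delta\otimes1)$ gives $\delta(N)\subseteq L\otimes N$. Therefore $N=\mu\delta(N)=0$. ∎

Thus $L$ is isomorphic to the span of the multipliers $\lambda(b\otimes-)$, which is the base algebra $\sqcap^L(A)$ of [2]. A regular weak multiplier bialgebra in the sense of [2] satisfies (A1)–(A6), and the surjectivity conditions in (c) are among its axioms (see [3, Section 1]). So its base algebra is a coseparable coalgebra, and its left modules form a monoidal category with $U$ strict monoidal, without the fullness assumption made in [2].
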